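\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kn}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of the incompressible Navier-Stokes limit\\
for a vector BGK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bianchini and Natalini on the
convergence of a five velocities vector BGK model to the incompressible
Navier-Stokes equations on the two dimensional torus. The kinetic solution is
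compared with a two-term expansion, cut off at frequency $1/\eps$, in a norm
for which the linearized Maxwellian is an orthogonal projection. One energy
estimate then gives existence, convergence of the velocity and convergence of
the pressure. For initial velocities in $H^{s+1}$, $s>1$, the whole family
converges in $H^s$, with rate $\eps$, on every bounded time interval.

\medskip
\noindent\emph{Keywords:} vector BGK model, Navier-Stokes equations,
diffusive limit, orthogonal projection, rate of convergence.
\end{abstract}

\section{Introduction}
Let $\nu>0$, and let $(u,P)$ solve the incompressible Navier-Stokes equations
on $[0,+\infty)\times\T^2$,
\begin{equation}\label{NS}
\partial_t u+\nabla\cdot(u\otimes u)+\nabla P=\nu\Delta u,\qquad
\nabla\cdot u=0,\qquad u(0)=u_0,
\end{equation}
where $\nabla\cdot u_0=0$. This note concerns the approximation of \eqref{NS},
as $\eps\to0$, by the \emph{vector BGK model} of \cite{CN,BJNOP}:
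\begin{equation}\label{BGK}
\partial_t f_l^\eps+\frac{c_l}{\eps}\cdot\nabla f_l^\eps
=\frac{M_l(w^\eps)-f_l^\eps}{\tau\eps^2},\qquad
w^\eps=\sum_{l=1}^5 f_l^\eps=(\rho^\eps,\eps\rho^\eps u^\eps),
\end{equation}
with $f_l^\eps\in\R^3$, $l=1,\dots,5$. Given positive constants
$\lambda,\tau,\bar\rho$, the velocities and their weights are
\[
c_1=-c_3=(\lambda,0),\quad c_2=-c_4=(0,\lambda),\quad c_5=0,
\]
\[
a_1=\dots=a_4=a:=\frac{\nu}{2\lambda^2\tau},\qquad a_5=1-4a.
\]
For $w=(\rho,q)\in(0,+\infty)\times\R^2$, the Maxwellians are
\begin{equation}\label{Max}
M_l(w)=a_lw+\frac1{2\lambda^2}
\Big(c_l\cdot q,\ \frac{(c_l\cdot q)\,q}{\rho}+(\rho-\bar\rho)\,c_l\Big),
\end{equation}
and the initial data are
\begin{equation}\label{data}
f_l^\eps(0)=M_l(w_0)-\eps a\tau\,c_l\cdot\nabla w_0,\qquad
w_0=(\bar\rho,\eps\bar\rho u_0).
\end{equation}

Bianchini and Natalini \cite{BN} showed that, for $u_0\in H^{s+1}$, $s>3$,
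$0<a<1/4$ and $\lambda$ large, a subsequence of $(\rho^\eps,u^\eps)$ converges
to $(\bar\rho,u)$ in $C([0,T^\star];H^{s'})$, for some $T^\star>0$ and
$s-1<s'<s$. They also showed that $\eps^{-2}\nabla\rho^\eps$ converges
weakly$^\star$ in $L^\infty(0,T^\star;H^{s-3})$ to the pressure gradient.
Their argument goes through a $15\times15$ symmetrizer depending on $\eps$,
estimates on the solution, further estimates on its time derivative, and
compactness. For a quadratic pressure law, Bianchini \cite{B} later reached
arbitrary times and obtained a rate, by adding a relative entropy inequality
and interpolation to the estimates of \cite{BN}.

The approach taken here is to compare the solution with a truncated expansion,
a classical method in kinetic theory \cite{DEL}. For the lattice Boltzmann
equation, Junk and Yong \cite{JY} combined it with a weighted norm adapted to
both transport and collisions. Our norm is of that kind, and it is also the
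quadratic part of Bouchut's kinetic entropy \cite{Bou}. The closest work in
method is probably that of Zhao, Zhang and Yong \cite{ZZY}, which we recall as
extending the approach of \cite{JY} to vector BGK models; we have not been able
to consult its text. We claim no novelty for the norm or for the idea of a
comparison. Direct comparisons are also used for a related relaxation system in
\cite{HRZ}. The frequency threshold $1/\eps$ appears in \cite{CS}, for the
Jin-Xin system, and in \cite{Gu}, where a lattice BGK equation is itself
truncated.

Our contribution is to reduce the whole proof to a single estimate, at the
regularity assumed in \cite{BN}. Two facts make this possible. First, the
non-conserved part of a residual enters the energy inequality with a factor
$\eps$, so one explicit corrector is enough. Second, cutting off the expansion
at frequency $1/\eps$ recovers the one derivative that this corrector loses.
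The resulting error is $O(\eps)$ in $H^s$, which is exactly the order needed to
bound the pressure. There is no separate a priori bound, no estimate on
$\partial_tf^\eps$, no initial layer, no interpolation and no compactness
argument. Our only condition on the parameters is the following.

\begin{assumption}[Positivity condition]\label{ass}
$0<a<\frac14$ and $2a\lambda>1$.
\end{assumption}

This is weaker than the hypotheses of \cite{BN}. Those include $0<a<1/4$ and
$4a\lambda^2>5+\frac{1}{a(1-4a)}$, and hence give
$4a^2\lambda^2>\frac1{1-4a}>1$.

\subsection{Plan of the paper}
Section \ref{sec:frame} fixes the setting and rewrites the model in terms of
fluctuations. The weighted norm and the linear energy inequality are in
Section \ref{sec:sym}. Section \ref{sec:energy} contains the error estimate,
from which the main theorem is deduced in Section \ref{sec:conv}. Section
\ref{sec:concl} collects some final comments.

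\section{General framework}\label{sec:frame}
Fix a real number $s>1$, a time $T>0$ and a divergence free $u_0\in H^{s+1}$.
We write $(\cdot,\cdot)_s$ and $\|\cdot\|_s$ for the scalar product and the
norm of $H^s=H^s(\T^2)$, defined by the Fourier weights
$\langle k\rangle^{s}=(1+|k|^2)^{s/2}$. Function spaces in time refer to
$[0,T]$. We take $\eps\le1$, and constants $C$ never depend on $\eps$.

We use two textbook facts, see \cite{Taylor,Temam}. The first is that $H^s$ is
an algebra embedded in $L^\infty$. The second is the global regularity of two
dimensional flows: \eqref{NS} has a unique solution
\begin{equation}\label{reg}
u\in C_tH^{s+1}\cap L^2_tH^{s+2}.
\end{equation}
(Noninteger exponents follow from the $H^2$ theory, by the usual inequality
$\frac{d}{dt}\|u\|_{s+1}^2+\nu\|\nabla u\|_{s+1}^2\le
C\|u\|_{L^\infty}^2\|u\|_{s+1}^2$.) We take
$P=(-\Delta)^{-1}\nabla\cdot\nabla\cdot(u\otimes u)$, with zero mean. Then
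\eqref{NS}, \eqref{reg} and the algebra property give
\begin{equation}\label{reg2}
u\otimes u,\ P\in C_tH^{s+1},\qquad
\partial_tu,\ \partial_t(u\otimes u),\ \partial_tP\in L^2_tH^s.
\end{equation}
We set $U=(0,u)\in\R^3$.

\subsection{Fluctuation variables}
Dropping the superscript $\eps$ from the new unknowns, let
\begin{equation}\label{var}
f_l^\eps=a_l(\bar\rho,0,0)+\eps\bar\rho\,g_l,\qquad
v=(r,m)=\sum_l g_l,
\end{equation}
so that
\[
\rho^\eps=\bar\rho(1+\eps r),\qquad u^\eps=\frac{m}{1+\eps r}.
\]
For $v=(r,m)\in\R\times\R^2$ and a $2\times2$ matrix $Q$, define
\[
E_lv=a_lv+\frac{(c_l\cdot m,\ r\,c_l)}{2\lambda^2},\qquad
N_lQ=\frac{(0,\ Qc_l)}{2\lambda^2},\qquad
Q_\eps(v)=\frac{m\otimes m}{1+\eps r}.
\]
Then \eqref{Max} reads
$M_l(w^\eps)=a_l(\bar\rho,0,0)+\eps\bar\rho\,\big(E_lv+\eps N_lQ_\eps(v)\big)$.
We write $Ev=(E_lv)_l$, $NQ=(N_lQ)_l$ and, for $g=(g_l)_l$,
\[
Sg=\sum_lg_l,\qquad Dg=(c_l\cdot\nabla g_l)_l,\qquad g^\perp=g-ESg.
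\]
In this notation, \eqref{BGK} and \eqref{data} become
\begin{gather}
\cL g:=\partial_tg+\frac1\eps Dg+\frac{1}{\tau\eps^2}\,g^\perp
=\frac{1}{\tau\eps}\,NQ_\eps(Sg),\label{eq}\\
g_l(0)=E_lU(0)+\eps\big(N_l(u_0\otimes u_0)-a\tau\,c_l\cdot\nabla U(0)\big).
\label{g0}
\end{gather}
The velocities satisfy $\sum_l c_l\otimes c_l=2\lambda^2I$ and
$\sum_la_lc_l\otimes c_l=(\nu/\tau)I$. Their odd moments vanish, and
$\sum_la_l=1$. Therefore
\begin{equation}\label{mom}
\begin{gathered}
SE=I,\qquad SN=0,\qquad SDE(r,m)=(\nabla\cdot m,\nabla r),\\
SDNQ=(0,\nabla\cdot Q),\qquad \tau SD^2Ev=\nu\Delta v.
\end{gathered}
\end{equation}

\section{The diagonal symmetrizer and the dissipation}\label{sec:sym}
The $3\times3$ matrices $E_l$ are symmetric. For $l\le4$ their eigenvalues are
$a$ and $a\pm\frac1{2\lambda}$, while $E_5=(1-4a)I$. So Assumption \ref{ass}
says precisely that all of them are positive definite, and
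\[
\langle g,h\rangle_s=\sum_l(E_l^{-1}g_l,h_l)_s,\qquad
\kn{g}_s^2=\langle g,g\rangle_s
\]
defines a norm equivalent to that of $H^s$, independent of $\eps$. By
definition, $\langle Ev,h\rangle_s=(v,Sh)_s$. Since $Sh^\perp=0$, the splitting
$h=ESh+h^\perp$ is orthogonal:
\begin{equation}\label{orth}
\langle g,h\rangle_s=(Sg,Sh)_s+\langle g^\perp,h^\perp\rangle_s.
\end{equation}
In particular, $\kn{Ev}_s=\|v\|_s$, and both $\|Sg\|_s$ and $\kn{g^\perp}_s$
are at most $\kn{g}_s$.

\begin{lemma}\label{lem:lin}
Let $z\in C([0,t_1];H^s)$ satisfy $\cL z=F\in L^2(0,t_1;H^s)$. Then
$\kn{z}_s^2$ is absolutely continuous, and
\begin{equation}\label{lin}
\frac{d}{dt}\kn{z}_s^2+\frac{1}{\tau\eps^2}\kn{z^\perp}_s^2
\le\kn{z}_s^2+\|SF\|_s^2+\tau\eps^2\kn{F}_s^2.
\end{equation}
\end{lemma}

\begin{proof}
On the Fourier mode $k$, the equation is an ordinary differential equation, and
$D$ multiplies $\hat z_l(k)$ by the imaginary number $ic_l\cdot k$. Thus $D$
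does not contribute to the energy. We integrate the energy identity of each
mode in time and sum over $k$. By \eqref{orth}, the result is the integrated
form of
\[
\frac{d}{dt}\kn{z}_s^2+\frac{2}{\tau\eps^2}\kn{z^\perp}_s^2
=2(SF,Sz)_s+2\langle F^\perp,z^\perp\rangle_s.
\]
The first term on the right is at most $\|SF\|_s^2+\kn{z}_s^2$. The second is
at most $\tau\eps^2\kn{F}_s^2+\frac1{\tau\eps^2}\kn{z^\perp}_s^2$.
\end{proof}

\begin{remark}
The symmetrizer $\Sigma$ of \cite{BN} equals
$\mathsf C\,\mathrm{diag}(E_1,\dots,E_5)\,\mathsf C^T$, where $\mathsf C$ is
the change of variables used there. The energy is thus the same. In the kinetic
variables, its positivity and its dissipation require no computation.
\end{remark}

\section{Energy estimates}\label{sec:energy}
\subsection{The approximate solution}
Let $J$ be the projection on the Fourier modes with
$\langle k\rangle\le1/\eps$. It commutes with $\cL$, $S$, $E$, $N$, and it does
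not increase any of our norms. In both $\|\cdot\|$ and $\kn{\cdot}$, it
satisfies
\begin{equation}\label{J}
\|\varphi-J\varphi\|_s\le\eps\|\varphi\|_{s+1},\qquad
\eps\|J\varphi\|_s\le\|\varphi\|_{s-1}.
\end{equation}
We define
\[
H=E(P,0)+N(u\otimes u)-\tau DEU,\qquad K=E\partial_tU+DH,\qquad
G=J(EU+\eps H).
\]
The functions $H$ and $K$ do not depend on $\eps$. By \eqref{reg} and
\eqref{reg2},
\begin{equation}\label{regH}
H\in C_tH^s\cap L^2_tH^{s+1},\qquad \partial_tH\in L^2_tH^{s-1},\qquad
K\in L^2_tH^s.
\end{equation}
Together with \eqref{J}, this gives
\begin{equation}\label{GEU}
\sup_{[0,T]}\kn{G-EU}_s\le C\eps.
\end{equation}

\begin{lemma}\label{lem:cons}
We have $SH=(P,0)$, $SK=0$ and
\[
\cL G=J\Big(\frac1{\tau\eps}N(u\otimes u)+K+\eps\partial_tH\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{mom}, $SDEU=(\nabla\cdot u,0)=0$. Hence $SH=(P,0)$ and
$H^\perp=N(u\otimes u)-\tau DEU$. Since $(EU)^\perp=0$,
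\[
\cL(EU+\eps H)=\frac1\eps\Big(DEU+\frac{H^\perp}{\tau}\Big)+K+\eps\partial_tH
=\frac1{\tau\eps}N(u\otimes u)+K+\eps\partial_tH,
\]
and we apply $J$. Finally, by \eqref{mom} and \eqref{NS},
\[
SK=\big(0,\ \partial_tu+\nabla P+\nabla\cdot(u\otimes u)-\nu\Delta u\big)=0.
\qedhere
\]
\end{proof}

\subsection{The error estimate}
Let $R=2+\sup_{[0,T]}\|u\|_s$, and expand $(1+\eps r)^{-1}$ as a geometric
series in the algebra $H^s$. For $\eps$ small, we see that on the ball
$\|v\|_s\le R$ we have $1+\eps r\ge\frac12$, and the maps
$v\mapsto m/(1+\eps r)$ and $v\mapsto Q_\eps(v)$ are Lipschitz with values in
$H^s$, uniformly in $\eps$. At $v=U$ they equal $u$ and $u\otimes u$. Hence
\begin{equation}\label{lip}
\Big\|\frac{m}{1+\eps r}-u\Big\|_s+\|Q_\eps(v)-u\otimes u\|_s\le C\|v-U\|_s
\qquad\text{if }\|v\|_s\le R.
\end{equation}
For fixed small $\eps$, equation \eqref{eq} is therefore a perturbation of the
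isometric group $e^{-tD/\eps}$ by a map which is Lipschitz on the ball
$\kn{g}_s\le R$. By the contraction principle, every datum with
$\kn{g}_s\le R-1$ gives a unique solution, continuous in $H^s$, on a time
interval whose length does not depend on the datum. In particular, a solution
can be continued as long as $\kn{g-EU}_s\le1$.

\begin{proposition}\label{prop}
Under Assumption \ref{ass}, there are $\eps_0,C>0$ such that, for
$\eps\le\eps_0$, problem \eqref{eq}--\eqref{g0} has a unique solution
$g\in C([0,T];H^s)$, and
\begin{equation}\label{main}
\sup_{[0,T]}\kn{g-EU}_s^2
+\frac1{\eps^2}\int_0^T\kn{(g-G)^\perp}_s^2\,dt\le C\eps^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $z=g-G$. By \eqref{g0} and \eqref{GEU},
$\kn{g(0)-EU(0)}_s+\kn{z(0)}_s\le C\eps$. Consider any interval
$[0,t_1]\subset[0,T]$ on which $g$ exists and $\kn{g-EU}_s\le1$. The constants
below do not depend on $t_1$. By \eqref{eq} and Lemma \ref{lem:cons},
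\begin{equation}\label{err}
\begin{gathered}
\cL z=F:=\frac1{\tau\eps}N\big(Q_\eps(v)-J(u\otimes u)\big)-JK-\eps J\partial_tH,\\
SF=-\eps(J\partial_tP,0).
\end{gathered}
\end{equation}
Since $\|v-U\|_s\le\kn{g-EU}_s\le\kn{z}_s+C\eps$, the bounds \eqref{lip} and
\eqref{J} yield
\[
\eps\kn{F}_s\le C\kn{z}_s
+C\eps\big(1+\|u\otimes u\|_{s+1}+\kn{K}_s+\kn{\partial_tH}_{s-1}\big).
\]
Also $\|SF\|_s\le\eps\|\partial_tP\|_s$. So Lemma \ref{lem:lin} gives
\[
\frac{d}{dt}\kn{z}_s^2+\frac1{\tau\eps^2}\kn{z^\perp}_s^2
\le C\kn{z}_s^2+\eps^2\phi(t),
\]
where $\phi\in L^1(0,T)$ does not depend on $\eps$, by \eqref{reg2} and
\eqref{regH}. The Gronwall inequality and \eqref{GEU} prove \eqref{main} with
$t_1$ in place of $T$. For $\eps_0$ small, this improves the assumed bound to
$\kn{g-EU}_s\le\frac12$ on $[0,t_1]$. By continuity and the continuation
property, we can take $t_1=T$.
\end{proof}

\section{Convergence to the Navier-Stokes equations}\label{sec:conv}

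\begin{theorem}\label{thm}
Let Assumption \ref{ass} hold. Let $s>1$ and $T>0$, and let
$u_0\in H^{s+1}(\T^2)$ be divergence free. There are $\eps_0,C>0$ such that,
for $0<\eps\le\eps_0$, the model \eqref{BGK}--\eqref{data} has a unique
solution $f^\eps\in C([0,T];H^s)$ with $\rho^\eps>0$, and
\begin{equation}\label{rate}
\sup_{[0,T]}\Big(\frac{\|\rho^\eps-\bar\rho\|_s}{\eps}+\|u^\eps-u\|_s\Big)
\le C\eps,
\end{equation}
where $(u,P)$ solves \eqref{NS}. Moreover, as $\eps\to0$,
\begin{equation}\label{press}
\frac{\nabla(\rho^\eps-\bar\rho)}{\eps^2}\rightharpoonup^\star\bar\rho\,\nabla P
\qquad\text{in }L^\infty(0,T;H^{s-1}).
\end{equation}
\end{theorem}

\begin{proof}
Proposition \ref{prop} provides the solution, with
$\|(r,m)-(0,u)\|_s\le C\eps$ on $[0,T]$. Since
$\rho^\eps-\bar\rho=\eps\bar\rho\,r$, this bound and \eqref{lip} prove
\eqref{rate}.

In particular, $\nabla r/\eps$ is bounded in $L^\infty_tH^{s-1}$. Test
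functions are dense in the predual $L^1_tH^{1-s}$, so \eqref{press} follows
once $\nabla r/\eps\to\nabla P$ in the sense of distributions. To see this,
apply $S$ to \eqref{err}, writing $z=ESz+z^\perp$ with
$Sz=(r-\eps JP,\ m-Ju)$. By \eqref{mom}, the last two components of the result
are
\[
\nabla\Big(\frac r\eps-JP\Big)=-\partial_t(m-Ju)-\frac1\eps\,[SDz^\perp]',
\]
where $[\,\cdot\,]'$ denotes the last two components of a vector of $\R^3$. By
\eqref{main} and \eqref{J}, both $m-Ju$ and $z^\perp/\eps$ are $O(\eps)$ in
$L^2_tH^s$. So the right-hand side tends to zero in the sense of distributions,
while $JP\to P$.
\end{proof}

\begin{remark}
Taking $s>3$ and $T=T^\star$, we recover the theorem of \cite{BN}, with
stronger norms and without extracting a subsequence. The factor $\bar\rho$ in
\eqref{press} comes from the normalization of the pressure in \eqref{NS}. It is
not displayed in the statement of \cite{BN}, but it appears in the limit
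equation obtained in the proof given there.
\end{remark}

\begin{remark}
Avoiding time derivatives also avoids a real difficulty. At $t=0$, the first
component of $\partial_t(f_1^\eps+f_3^\eps)$ equals
$-\bar\rho\,\partial_{x_1}u_{0,1}$, which does not vanish in general. The time
derivative estimate in Section 4.3 of the 2017 preprint version of \cite{BN}
would make this quantity $O(\eps)$, so that estimate needs a correction near
$t=0$. Theorem \ref{thm} shows that the conclusions of the main theorem of
\cite{BN} are not affected.
\end{remark}

\section{Conclusions and perspectives}\label{sec:concl}
Estimate \eqref{rate} answers the question, raised at the end of \cite{BN}, of
a rate for $\|u^\eps-u\|_s$. For the density the order is sharp unless
$\nabla P\equiv0$, by \eqref{press} and the weak$^\star$ lower semicontinuity
of the norm. We make no such claim for the velocity.

The data \eqref{data} entered only through the bound
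$\kn{g(0)-EU(0)}_s\le C\eps$, so the pure Maxwellians $M_l(w_0)$ are admissible
as well. Neither a compact embedding nor the Poincar\'e inequality was used.
The proof therefore applies to the fluctuations on $\R^2$, with Fourier
integrals in place of Fourier series. It also applies to the model with $2d+1$
velocities in dimension $d$, with $s>d/2$, $0<a<1/(2d)$ and $2a\lambda>1$, on
any interval $[0,T]$ on which \eqref{reg} holds. Domains with boundary are not
covered, since there the expansion would need boundary layers.

\end{document}
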